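\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\newtheorem{crllr}{Corollary}[section]
\newtheorem{prpstn}{Proposition}[section]
\newtheorem*{lmmA}{Lemma A}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Long time behavior of quantum Hamiltonian descent]{On the long time behavior
of quantum Hamiltonian descent with a non-convex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q41, 35B40, 81Q20, 90C26}
\keywords{Schr\"odinger equation, vanishing damping, quantum Hamiltonian descent,
quantum annealing, saddle point, asymptotic observable}

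\begin{abstract}
We determine the behavior as $t\to\infty$ of the solutions of
$$i\partial_t\psi=-\frac{1}{2m(t)}\Delta\psi+m(t)G(x)\psi,\qquad
m(t)=m_0e^{\int_0^ta(s)ds},\leqno(\cQ)$$
where $a\ge0$ is non increasing and $G$ is a non-convex potential on $\R^n$. This is the
quantization of $\ddot x+a(t)\dot x+\nabla G(x)=0$, known as quantum Hamiltonian descent
or quantum annealing. The condition $\int_0^\infty a=\infty$ is necessary and sufficient
for solutions to settle, along a sequence of times, at critical points with non-negative
Hessian. No solution remains at a strict saddle. If $G$ is a Morse function and
$m(t)\ge c_1\ln t$, the position observable converges. For generic initial states its
limit charges \emph{every} local minimum, so that convergence to the global minimum fails
for all polynomial and exponential schedules. The logarithm is sharp: in dimension one,
if $m(t)\sim c\ln t$ is a logarithmic schedule with $c$ small, all solutions reach the
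global minimum.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the equation
$$i\partial_t\psi=-\frac{1}{2m(t)}\Delta\psi+m(t)G(x)\psi,\qquad t\ge0,\ x\in\R^n,
\leqno(\cQ)$$
where $m(t)=m_0\exp\int_0^ta(s)\,ds$, $m_0>0$, and $a:\R_+\to\R_+$ is non increasing.
We ask where the probability density $|\psi(t)|^2$ goes when $G$ is not convex. The
question has several origins.\\

{\em Classical systems with small dissipation.}\, Equation $(\cQ)$ is the
Caldirola--Kanai quantization of
$$\ddot x(t)+a(t)\dot x(t)+\nabla G(x(t))=0.\leqno(\cS)$$
Cabot, Engler and Gadat \cite{CEG} analyzed $(\cS)$ by combining the dissipation bound
$\int a|\dot x|^2<\infty$ with a virial multiplier. For non-convex $G$ on the line they
added a counting argument. A passage near a local maximum lasts only a logarithmic time,
each passage dissipates an energy of order $a(t)$, and these losses have a divergent sum.
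They explain that saddle points obstruct this argument in higher dimension. We shall see
that for $(\cQ)$ the uncertainty principle restores it, in any dimension and for every
initial state.\\

{\em Quantum Hamiltonian descent.}\, Leng, Hickman, Li and Wu \cite{LHLW} proposed
$(\cQ)$ as an optimization method: one lets the state evolve and then measures its
position. The model schedule is $m(t)\sim t^3$, which corresponds to the damping $3/t$ of
Nesterov's method \cite{SBC}. For convex $G$ the classical rates carry over
\cite{LHLW,LZJ,CHW}. For non-convex $G$, convergence to the global minimum is obtained in
\cite{LHLW,LZJ} from the adiabatic theorem, for suitably prepared initial states and for
schedules that are assumed to be slow enough. A related algorithm \cite{ZLL} uses the
spreading of a Gaussian packet to leave a saddle in finite time. To our knowledge it has
remained open whether $|\psi(t)|^2$ converges for a non-convex $G$ and a prescribed
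schedule such as $t^3$, and what the limit can be.\\

{\em Quantum annealing.}\, In the time $s=\int_0^tm$, equation $(\cQ)$ reads
$i\partial_s\psi=(-\Gamma(s)\Delta+G)\psi$ with $\Gamma=1/(2m^2)$. This is quantum
annealing in continuous space \cite{FGS,SST}. For simulated annealing, Hajek's theorem
\cite{Haj} places the border between global convergence and trapping at logarithmic
cooling. One would like to know the corresponding border for $(\cQ)$.\\

{\em Unstable motion in semiclassical analysis.}\, The function $1/m(t)$ plays the role of
a Planck constant that tends to zero. When this constant is fixed, concentration at a
hyperbolic equilibrium is limited by a logarithm \cite{CP}, and the same is true of
normally hyperbolic trapped sets \cite{WZ,Dya}. In scattering theory, Herbst and Skibsted
\cite{HS} showed that certain unstable classical channels carry no quantum state. From
\cite{WZ,Dya} we borrow the device of quantizing the defining functions of an invariant
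manifold.\\

Our results are as follows. Let $\cM$ be the set of critical points of $G$ at which the
Hessian is non-negative. If $\int_0^\infty a=\infty$, the kinetic energy and the
probability of being away from $\cM$ are integrable against a weight of infinite mass
(Theorem \ref{th.saddle}). The Hessians may be degenerate and critical values may coincide.
If $\int_0^\infty a<\infty$, no solution comes to rest. Suppose next that $\cM$ consists
of finitely many local minima $z_1,\dots,z_N$ and that $m(t)\ge c_1\ln t$, where $c_1$
depends only on $G$. We prove that $L^2(\R^n)$ is the orthogonal sum of $N$ infinite
dimensional subspaces, with projections $\Pi_j$, such that for every initial state
$$|\psi(t)|^2\,dx\rightharpoonup\sum_{j=1}^N\|\Pi_j\psi(0)\|^2\,\delta_{z_j}$$
(Theorem \ref{th.limit}). This settles the question above for $m\sim t^3$, and for all
other polynomial or exponential schedules. The method always converges to local minima.
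If one of them is not global, then a Gaussian started at almost any point finds the global
minimum with a probability strictly between $0$ and $1$. Finally, Theorem \ref{th.1d}
shows that the logarithm in the hypothesis on $m$ cannot be improved.\\

{\em Outline of the paper.}\, Section \ref{se.general} contains existence and the energy
identity. Section \ref{se.energy} adapts the virial estimate of \cite{CEG}. Saddle points
are excluded in section \ref{se.saddle}, and the limit of the position is constructed in
section \ref{se.limit}. Section \ref{se.1d} treats logarithmic schedules in dimension one.
An invariant graph needed in section \ref{se.saddle} is built in the appendix.

\section{General Facts}\label{se.general}
We always suppose that $a$ is non-negative, non increasing and of class $C^1$. A
\emph{strict saddle} is a critical point of $G$ whose Hessian has a negative eigenvalue.
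The standing assumptions on $G$ are:
\begin{itemize}
\item[(a)] $G$ is smooth and coercive, its derivatives of order at least $2$ are bounded,
and $\liminf_{|x|\to\infty}|\nabla G(x)|>0$.
\item[(b)] $G$ has finitely many strict saddles.
\end{itemize}
The remaining critical points form a non-empty compact set $\cM$. In particular each
strict saddle is an isolated critical point. We write $\|\cdot\|$ for the norm of
$L^2(\R^n)$ and for the operator norm, and set
$$h(t)=\frac1{m(t)},\qquad P=-ih(t)\nabla,\qquad H(t)=\tfrac12P^2+G.$$
Then $(\cQ)$ becomes $\partial_t\psi=-imH\psi$. Note that $\dot h=-ah$, so that $ah$ and
$ah^2$ are integrable on $\R_+$.

\begin{prpstn}\label{pr.existence}
If $G$ is real and smooth with bounded derivatives of order at least $2$, then $(\cQ)$ has
a unitary propagator $U(t,s)$ on $L^2(\R^n)$. Schwartz data give solutions which are $C^1$
in time with values in the Schwartz space.
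\end{prpstn}
After the change of time $dt/m$, this is Fujiwara's theorem on subquadratic time-dependent
potentials \cite{Fuj}. By Duhamel's formula, the last assertion survives the addition of a
complex potential in $C_c^\infty$. We write $U(t)=U(t,0)$, and we call a solution
\emph{regular} if $\psi(0)$ is a Schwartz function of norm $1$. Its energy is
$$\cE(t)=\frac12\|P\psi(t)\|^2+\int G|\psi(t)|^2dx .$$

\begin{prpstn}\label{pr.energy}
A regular solution satisfies $\dot\cE=-a\|P\psi\|^2$. Hence $\|P\psi\|$ and
$\int G|\psi|^2$ are bounded, and
\begin{equation}\label{eq.diss}
\int_0^\infty a(t)\|P\psi(t)\|^2dt<\infty .
\end{equation}
\end{prpstn}
\begin{proof}
We have $\dot\cE=\langle\dot H\psi,\psi\rangle$ and $\dot H=-aP^2$. Moreover $G$ is
bounded from below.
\end{proof}

An integrable damping cannot bring any state to rest.

\begin{prpstn}\label{pr.fast}
If $\int_0^\infty a<\infty$, every regular solution has $\inf_{t\ge0}\|P\psi(t)\|>0$.
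\end{prpstn}
\begin{proof}
Here $m$ is bounded. If $\|P\psi(t_l)\|\to0$, then $\|\nabla\psi(t_l)\|\to0$, and Rellich's
theorem gives $\psi(t_l)\to0$ in $L^2_{\rm loc}$. This is impossible, because $G$ is
coercive and $\int G|\psi|^2$ is bounded.
\end{proof}

\section{Energy estimates. A result of summability}\label{se.energy}
The next statement is the counterpart of \cite[Proposition 3.1]{CEG}. Since $G$ is not
convex, we replace the multiplier $x-z$ used there by a truncated gradient.

\begin{prpstn}\label{pr.sum}
Let $K\subset\R^n$ be a closed set containing no critical point of $G$. Every regular
solution satisfies
$$\int_0^\infty a(t)\|\psi(t)\|^2_{L^2(K)}\,dt<\infty .$$
\end{prpstn}
\begin{proof}
The field $V=\nabla G/\sqrt{1+|\nabla G|^2}$ is bounded together with all its derivatives,
and $|V|^2\le V\cdot\nabla G$. The function
$k(t)=\operatorname{Re}\langle V\cdot P\psi,\psi\rangle$ is bounded by Proposition
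\ref{pr.energy}. Integration by parts gives the virial identity
$$\dot k+ak=\operatorname{Re}\sum_{j,l}\int\partial_jV_l\,P_j\psi\,\overline{P_l\psi}
-\frac{h^2}4\int(\Delta\operatorname{div}V)|\psi|^2-\int V\cdot\nabla G\,|\psi|^2 .$$
Since $a|k|\le\frac12\int|V|^2|\psi|^2+\frac12a(0)^2\|P\psi\|^2$, it follows that
$$\frac12\int V\cdot\nabla G\,|\psi|^2\le-\dot k+C\left(\|P\psi\|^2+h^2\right).$$
Multiply by $a$ and integrate. Because $a$ is non increasing, an integration by parts gives
$|\int_0^ta\dot k|\le2a(0)\sup|k|$. The other terms are integrable by \eqref{eq.diss}. We
conclude since $V\cdot\nabla G$ has a positive lower bound on $K$, by (a).
\end{proof}

\section{Escape from the saddle points}\label{se.saddle}
We now improve Proposition \ref{pr.sum} so that $K$ may contain strict saddles. The price
is one factor $\ln m$ in the weight, and the weight still has infinite mass.

\begin{thrm}\label{th.saddle}
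Assume that $\int_0^\infty a=\infty$. For every regular solution and every open set
$\cN\supset\cM$,
\begin{equation}\label{eq.main}
\int_0^\infty\frac{a(t)}{1+\int_0^ta}
\left(\|P\psi(t)\|^2+\|\psi(t)\|^2_{L^2(\R^n\setminus\cN)}\right)dt<\infty .
\end{equation}
\end{thrm}
\begin{proof}
Fix a strict saddle $x^*$ and let $\chi,\mathcal A,L,t^*$ be given by Lemma
\ref{le.escape} below. We may assume $L\ln m(t^*)\ge1$. Define $\tau_0=t^*$,
$\tau_{i+1}=\tau_i+L\ln m(\tau_i)$, and
$$a_i=a(\tau_i),\qquad Y_i=\max_{[\tau_i,\tau_{i+1}]}\|\chi\psi\|^2,\qquad
e(t)=\|P\psi\|^2+\|\psi\|^2_{L^2(\mathcal A)} .$$
By \eqref{eq.diss} and Proposition \ref{pr.sum}, $ae$ is integrable. Apply the lemma with
$t_0=\tau_i$ and any $t_1\in[\tau_{i+1},\tau_{i+2}]$, and multiply by $a_{i+2}$. Since $a$
is non increasing and $\|P\psi\|$ is bounded,
$$a_{i+2}Y_{i+1}\le\frac12a_{i+1}Y_i+C\int_{\tau_i}^{\tau_{i+2}}ae\,dt+Ca_ih(\tau_i)^2 .$$
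For $i\ge1$ we have $a_ih(\tau_i)^2\le\int_{\tau_{i-1}}^{\tau_i}ah^2$. Summation thus gives
$\sum a_{i+1}Y_i<\infty$. As $Y_i\le1$ and $\sum(a_i-a_{i+1})<\infty$, also
$\sum a_iY_i<\infty$. Therefore
$$\int_{t^*}^\infty\frac{a}{\ln m}\|\chi\psi\|^2dt\le L\sum_ia_iY_i<\infty,$$
and $\ln m\sim1+\int_0^ta$ as $t\to\infty$. Each $\chi$ equals $1$ on an open ball around
its saddle. Removing these finitely many balls from $\R^n\setminus\cN$ leaves a closed set
without critical points, to which Proposition \ref{pr.sum} applies.
\end{proof}

The weight in \eqref{eq.main} is the derivative of $\ln(1+\int_0^ta)$, so it is not
integrable. Letting $\cN$ shrink to $\cM$, we obtain the converse of Proposition
\ref{pr.fast}.

\begin{crllr}\label{co.seq}
Assume that $\int_0^\infty a=\infty$. For every regular solution there are times
$t_l\to\infty$ such that $\|P\psi(t_l)\|\to0$ and
$\|\psi(t_l)\|_{L^2(\R^n\setminus\cN)}\to0$ for all open sets $\cN\supset\cM$.
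\end{crllr}

\begin{rmrk}[The length of the time windows]
Windows of length $(\ln m)^{1+\eps}$ would produce an integrable weight and would prove
nothing. This is why we need the exact order $\ln m$, and why $\|P\psi\|$ must enter
\eqref{eq.escape} through its $L^2$ norm in time. The absorbing potential in the proof
below serves the second purpose.
\end{rmrk}

It remains to prove the lemma. We recall some facts on the Weyl quantization
$\Op(b)=b^w(x,-ih\nabla)$ of symbols $b(x,p)$; see \cite[Chapter 4]{Zwo}. Let
$\{b,c\}=\nabla_pb\cdot\nabla_xc-\nabla_xb\cdot\nabla_pc$. Real symbols give symmetric
operators. There are $k_0$ and $C$, depending only on $n$, such that for $h\le1$ and
symbols $b,c$ that are bounded with all their derivatives,
\begin{equation}\label{eq.weyl}
\begin{gathered}
\|\Op(b)\|\le C\|b\|_{C^{k_0}},\\
\|\Op(b)\Op(c)-\Op(bc)\|+\left\|\tfrac ih[\Op(b),\Op(c)]-\Op\{b,c\}\right\|
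\le Ch\|b\|_{C^{k_0}}\|c\|_{C^{k_0}} .
\end{gathered}
\end{equation}
The commutator formula is exact if one symbol is a polynomial of degree at most $2$. If $c$
is linear, then $\Op(bc)=\Op(b)\Op(c)+\frac{ih}2\Op\{b,c\}$. Finally, as $\dot h=-ah$,
$$\partial_t\Op(b)=\Op(\partial_tb-a\,p\cdot\nabla_pb).$$

\begin{lmm}\label{le.escape}
Assume that $\int_0^\infty a=\infty$ and let $x^*$ be a strict saddle. There are a function
$\chi\in C_c^\infty(\R^n;[0,1])$ equal to $1$ near $x^*$, a compact set $\mathcal A$
without critical points, and constants $L,C,t^*$, such that every regular solution satisfies
\begin{multline}\label{eq.escape}
\|\chi\psi(t_1)\|^2\le\frac12\|\chi\psi(t_0)\|^2
+C\int_{t_0}^{t_1}\left(\|P\psi\|^2+\|\psi\|^2_{L^2(\mathcal A)}\right)dt\\
+Ch(t_0)^2\left(1+\|P\psi(t_1)\|^2\right)
\end{multline}
whenever $t_0\ge t^*$ and $t_1\ge t_0+L\ln m(t_0)$.
\end{lmm}
\begin{proof}
{\em Step 1: rescaling.} We may suppose that $x^*=0$, $G(0)=0$ and
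$$S=D^2G(0)=\operatorname{diag}(-\sigma_1,\dots,-\sigma_d,s_{d+1},\dots,s_n),
\qquad d\ge1,\ \sigma_j>0,\ s_j\ge0 .$$
Let $\rho\in(0,1)$ be small, and such that $0$ is the only critical point in
$\{|x|\le2\rho\}$. The function $\rho^{n/2}\psi(t,\rho x)$ solves $(\cQ)$ with potential
$\rho^{-2}G(\rho x)$, with $h/\rho^2$ in place of $h$, and with the same $a$. We prove
\eqref{eq.escape} in these variables, keeping the names $\psi,h,m,P$. We choose $t^*$ so
that $h(t^*)\le1$. The rescaling decreases $m$, so the condition on $t_1$ is preserved. In
this proof $C$ is independent of $\rho,t_0,t_1,\psi$, and $C_\rho$ may also depend on $\rho$.

Let $k=k_0+2$. By Taylor's formula, the new potential coincides on the unit ball $B_1$ with
$$\tilde G=\tfrac12x\cdot Sx+R(x),\qquad R\in C_c^\infty,\quad\|R\|_{C^{k+1}}\le C\rho .$$
Put $\tilde H=\frac12P^2+\tilde G$. Fix $\chi\in C_c^\infty(B_1;[0,1])$ equal to $1$ on
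$B_{1/2}$. Fix $W\in C_c^\infty(B_2\setminus\{0\};[0,1])$ equal to $1$ on the support of
$\nabla\chi$, and let $\mathcal A$ be the support of $W$.

{\em Step 2: an operator that grows exponentially.} Let
$$X=\partial_t+p\cdot\nabla_x-(ap+\nabla\tilde G)\cdot\nabla_p$$
be the classical vector field. Lemma A of the appendix provides on $[t_0,t_1]$ real symbols
$$u_j=x_j+\nu_j(t)p_j-\Phi_j(t,x,p_{d+1},\dots,p_n),\qquad1\le j\le d,$$
such that $C^{-1}\le\nu_j\le C$, $\|\Phi_j(t)\|_{C^k}\le C\rho$, $\Phi_j(t_1)=0$, and
$$Xu_j=\sigma_j\nu_ju_j+\sum_{l=1}^dc_{jl}u_l,\qquad\|c_{jl}(t)\|_{C^{k-1}}\le C\rho .$$
Moreover $\sigma_j\nu_j\ge\mu$, where $\mu>0$ depends only on $S$ and $a(0)$. Let
$\Theta_j=\Op(u_j)$. The linear part of $u_j$ and the quadratic part of $\tilde H$ are
treated by the exact formulas, and the rest by \eqref{eq.weyl}. This gives
\begin{equation}\label{eq.theta}
\begin{gathered}
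\partial_t\Theta_j+im[\tilde H,\Theta_j]
=\sigma_j\nu_j\Theta_j+\sum_l\Op(c_{jl})\Theta_l+O(\rho h),\\
\|\Op(c_{jl})\|\le C\rho,\qquad[\Theta_j,W]=O(h),
\end{gathered}
\end{equation}
where the remainders are measured in operator norm.

{\em Step 3: a backward solution.} Let $\phi=\chi\psi$ and $Y=\|\phi(t_1)\|$. Solve
$$\partial_t\zeta=-im\tilde H\zeta+\rho W\zeta\quad\text{on }[t_0,t_1],\qquad
\zeta(t_1)=\phi(t_1).$$
Since $\frac d{dt}\|\zeta\|^2=2\rho\|W^{1/2}\zeta\|^2$, we have
\begin{equation}\label{eq.absorb}
\|\zeta(t)\|\le Y,\qquad\int_{t_0}^{t_1}\|W^{1/2}\zeta\|^2dt\le\frac{Y^2}{2\rho}.
\end{equation}
The function $\Theta_j\zeta$ solves the same equation as $\zeta$, with the additional source
$(\partial_t\Theta_j+im[\tilde H,\Theta_j]+\rho[\Theta_j,W])\zeta$. Put
$M=(\sum_j\|\Theta_j\zeta\|^2)^{1/2}$. From \eqref{eq.theta} and $W\ge0$ we get, for small
$\rho$,
$$\frac d{dt}M^2\ge2(\mu-C\rho)M^2-C\rho hYM\ge\mu M^2-C\rho^2h(t_0)^2Y^2 .$$
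As $\Phi(t_1)=0$, we have $M(t_1)\le C\Lambda$ with $\Lambda=1+\|P\psi(t_1)\|$. Choose
$L=4/\mu$, so that $e^{-\mu(t_1-t_0)}\le h(t_0)^4$. Integration then yields
\begin{equation}\label{eq.M}
M(t_0)\le Ch(t_0)^2\Lambda+C\rho\,h(t_0)Y .
\end{equation}

{\em Step 4: the uncertainty principle.} The symbol $\Phi_1$ does not depend on $p_1$, so
$\Op(\Phi_1)$ commutes with functions of $x_1$. Thus
$i[\Theta_1,\arctan x_1]=h\nu_1/(1+x_1^2)$, and
$$h\nu_1\int\frac{|\zeta|^2}{1+x_1^2}\,dx\le\pi\|\zeta\|\,\|\Theta_1\zeta\| .$$
Together with \eqref{eq.M} this gives
$$\|\zeta(t_0)\|^2_{L^2(B_1)}\le C\rho Y^2+Ch(t_0)\Lambda Y
\le\tfrac14Y^2+Ch(t_0)^2\Lambda^2,$$
once $\rho$ is fixed small enough.

{\em Step 5: duality.} The potential equals $\tilde G$ on the support of $\chi$. Hence
$$\partial_t\phi=-im\tilde H\phi+F,\qquad F=\nabla\chi\cdot P\psi-\tfrac{ih}2(\Delta\chi)\psi,$$
and $\frac d{dt}\langle\zeta,\phi\rangle=\langle\zeta,\rho W\phi+F\rangle$. Pointwise,
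$|\rho W\phi+F|\le CW(|P\psi|+|\psi|)$. Call $I$ the time integral in \eqref{eq.escape}.
Using \eqref{eq.absorb} and Step 4, we find
\begin{align*}
Y^2=\langle\zeta(t_1),\phi(t_1)\rangle
&\le\|\zeta(t_0)\|_{L^2(B_1)}\|\phi(t_0)\|+C_\rho YI^{1/2}\\
&\le\tfrac14\|\phi(t_0)\|^2+\tfrac12Y^2+Ch(t_0)^2\Lambda^2+C_\rho I .
\end{align*}
This is \eqref{eq.escape}.
\end{proof}

\section{Convergence of the position. Trapping in local minima}\label{se.limit}
From now on we add the assumption
\begin{itemize}
\item[(c)] $\cM$ consists of finitely many local minima $z_1,\dots,z_N$.
\end{itemize}
Both (b) and (c) hold for any Morse function satisfying (a). To pass from a sequence of
times to the full limit we use almost monotone observables, as is customary in scattering
theory \cite{DG}.

The points $z_j$ are isolated critical points, hence strict local minima. Let
$\lambda_j=G(z_j)$. Choose $r,\delta>0$ such that the balls $B(z_j,r)$ are disjoint,
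$G>\lambda_j$ on $\overline{B(z_j,r)}\setminus\{z_j\}$, and $G\ge\lambda_j+3\delta$ for
$r/2\le|x-z_j|\le r$. Take $\chi_j\in C_c^\infty(B(z_j,r);[0,1])$ equal to $1$ on
$B(z_j,r/2)$, and set
$$G_j=\chi_j(G-\lambda_j)+3\delta(1-\chi_j),\qquad H_j=\tfrac12P^2+G_j,\qquad
Z_j=(1+H_j)^{-1}.$$
The potential $G_j$ is non-negative, vanishes only at $z_j$, and is at least $3\delta$
outside $B(z_j,r/2)$. Given $\delta'\in(0,\delta]$, pick a real function
$g\in C_c^\infty((\frac1{1+\delta'},1))$ with $\int g^2=1$, and define
$$F_j(t)=f(Z_j(t)),\qquad f(z)=\int_0^zg^2 .$$
As a function of $H_j$, the operator $F_j$ lies between $0$ and $1$, equals $1$ near $0$,
and vanishes on $[\delta',\infty)$.

\begin{lmm}\label{le.F}
Assume that $\int_0^\infty a=\infty$. There is $\eps>0$, depending only on $G$, such that
for large $t$:

\noindent(i) $\|(1+|x|^2)\mathbf 1_{\{|x-z_j|\ge r/2\}}F_j\|\le Ce^{-2\eps m}$;

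\noindent(ii) $\partial_tF_j\ge-Cah$.

\noindent Moreover:

\noindent(iii) for a regular solution, $(F_j-\chi_j)\psi\to0$ and $\psi-\sum_jF_j\psi\to0$
in $L^2$ along the times $t_l$ of Corollary \ref{co.seq}.
\end{lmm}
\begin{proof}
(i) This is Agmon's estimate. The spectrum of $H_j$ in $[0,\delta]$ consists of $O(m^n)$
eigenvalues, by Neumann bracketing. Let $H_jv=Ev$ with $E\le\delta$ and $\|v\|=1$. Let
$\varphi$ be the distance to $K=\{G_j\le2\delta\}$, which is a compact subset of
$B(z_j,r/2)$. Multiplication by $e^{2\sqrt\delta m\varphi}\bar v$, with $\varphi$ first
truncated, gives
$$\int\left(G_j-E-\tfrac\delta2|\nabla\varphi|^2\right)e^{2\sqrt\delta m\varphi}|v|^2\le0,
\quad\text{hence}\quad\int_{\R^n\setminus K}e^{2\sqrt\delta m\varphi}|v|^2\le2 .$$
Outside $B(z_j,r/2)$ we have $\varphi\ge c(1+|x|)$. Summing over the eigenfunctions gives (i).

(ii) We drop the index on $Z$. We have $\dot Z=aZP^2Z\ge0$ and
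$[Z,\dot Z]=-aZ^2[G_j,P^2]Z^2$. As $\|PZ\|\le\sqrt2$, it follows that
$\|[Z,\dot Z]\|\le Cah$. Therefore
$$\|[e^{isZ},\dot Z]\|\le Cah|s|,\qquad
\|\partial_te^{isZ}-ise^{isZ}\dot Z\|\le Cah\,s^2 .$$
Modify $f$ outside $[0,1]$ to make it compactly supported. Fourier inversion then gives
$$\partial_tF_j=g(Z)^2\dot Z+O(ah)=g(Z)\dot Zg(Z)+O(ah),$$
and the first term on the right is non-negative.

(iii) Along $t_l$ we have $\langle H_j\chi_j\psi,\chi_j\psi\rangle\to0$. Since
$(1-F_j)^2\le CH_j$, this implies $(1-F_j)\chi_j\psi\to0$. By (i), $F_j(1-\chi_j)\psi\to0$.
Finally $\psi-\sum_j\chi_j\psi\to0$ by Corollary \ref{co.seq}.
\end{proof}

\begin{thrm}\label{th.limit}
Assume (a), (b) and (c). There is $c_1>0$, depending only on $G$, with the following
property. If $m(t)\ge c_1\ln t$ for large $t$, then there are mutually orthogonal
projections $\Pi_1,\dots,\Pi_N$ of $L^2(\R^n)$, each of infinite rank, with
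$\sum_j\Pi_j=1$, such that for every bounded continuous function $\varphi$,
$$U(t)^*\varphi(x)U(t)\to\sum_{j=1}^N\varphi(z_j)\Pi_j,\qquad
U(t)^*\varphi(P)U(t)\to\varphi(0)$$
strongly as $t\to\infty$. In particular, for every $\psi(0)\in L^2(\R^n)$, the measure
$|\psi(t)|^2dx$ converges narrowly to $\sum_j\|\Pi_j\psi(0)\|^2\delta_{z_j}$.
\end{thrm}
\begin{proof}
Take $c_1=2/\eps$. Then $m\to\infty$, so that $\int_0^\infty a=\infty$. Let
$\Pi_j(t)=U(t)^*F_j(t)U(t)$. The operator $H_j$ commutes with $F_j$. The function
$H-\lambda_j-H_j=G-\lambda_j-G_j$ vanishes on $B(z_j,r/2)$ and grows at most quadratically.
By Lemma \ref{le.F}, regular solutions satisfy, for large $t$,
$$\frac d{dt}\langle F_j\psi,\psi\rangle\ge-Cah-Cme^{-2\eps m}\ge-C(ah+t^{-2}),$$
with $C$ independent of $\psi$. Set $\omega(t)=C(h(t)+1/t)$. By density, the bounded family
of self-adjoint operators $\Pi_j(t)-\omega(t)$ is eventually non decreasing. Hence
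$\Pi_j(t)$ has a strong limit $\Pi_j$, and for large $s$
\begin{equation}\label{eq.lower}
\Pi_j\ge\Pi_j(s)-\omega(s).
\end{equation}
For a regular solution, Lemma \ref{le.F}(iii) gives $\sum_j\Pi_j\psi(0)=\psi(0)$ and
$$\Pi_j\psi(0)=\lim_{l\to\infty}U(t_l)^*\chi_j\psi(t_l).$$
So $\sum_j\Pi_j=1$, and $\Pi_j$ does not depend on the choice of $\delta'$ and $g$. By Lemma
\ref{le.F}(i), $\|F_iF_j\|\to0$ for $i\ne j$, whence $\Pi_i\Pi_j=0$. It follows that
$\Pi_j^2=\Pi_j\sum_i\Pi_i=\Pi_j$.

If $\omega(s)<1$, then \eqref{eq.lower} shows that $\Pi_j$ is injective on
$U(s)^*\ker(1-F_j(s))$. The dimension of this space tends to infinity with $s$, because the
number of eigenvalues of $H_j$ below any fixed positive level does. Thus $\Pi_j$ has
infinite rank.

Finally let $v=\Pi_jv$. Then $U(t)v-F_j(t)U(t)v\to0$, while
$$\|G_j^{1/2}F_j\|^2\le\delta',\qquad\|PF_j\|^2\le2\delta' .$$
Here $\delta'$ is arbitrarily small, and $G_j$ has a positive lower bound outside any
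neighborhood of $z_j$. Chebyshev's inequality now gives
$(\varphi(x)-\varphi(z_j))U(t)v\to0$ and $(\varphi(P)-\varphi(0))U(t)v\to0$. We conclude by
summing over $j$.
\end{proof}

As a consequence, trapping in each local minimum is the rule.

\begin{crllr}
Under the assumptions of Theorem \ref{th.limit}, all the numbers $p_j=\|\Pi_j\psi(0)\|^2$
are positive
\begin{itemize}
\item[(i)] for $\psi(0)$ in an open and dense subset of the unit sphere of $L^2(\R^n)$;
\item[(ii)] for $\psi(0)=\gamma(\cdot-z)$ and almost every $z\in\R^n$, where $\gamma$ is any
fixed normalized Gaussian.
\end{itemize}
If $G$ has a local minimum which is not global, then for these initial states the limiting
probability of the global minimizers lies strictly between $0$ and $1$, and
$$\liminf_{t\to\infty}\int G|\psi(t)|^2dx\ge\sum_jp_jG(z_j)>\min G .$$
\end{crllr}
\begin{proof}
Each $\ker\Pi_j$ is a proper closed subspace, which gives (i). Let $v=\Pi_jv\ne0$. The
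function $z\mapsto\langle\gamma(\cdot-z),v\rangle$ is real analytic. It is not identically
zero, because the Fourier transform of $\gamma$ does not vanish. Its zeros therefore form a
null set, which gives (ii). The last inequality follows from narrow convergence, as $G$ is
continuous and bounded from below.
\end{proof}

\section{The One-Dimensional Case}\label{se.1d}
We now show that the hypothesis $m(t)\ge c_1\ln t$ has the right order of magnitude. No
preparation of the initial state is required.

\begin{thrm}\label{th.1d}
Let $n=1$ and assume (a), (b) and (c). There is $c_0>0$, depending only on $G$, with the
following property. If $m(t)=c\ln(t+e)$ with $0<c\le c_0$, then for every
$\psi(0)\in L^2(\R)$ and every open set $\cN$ containing the global minimizers of $G$,
$$\lim_{t\to\infty}\|\psi(t)\|_{L^2(\R\setminus\cN)}=0 .$$
\end{thrm}
\begin{proof}
By density we may suppose that $\psi$ is regular, and we may normalize $\min G=0$. The
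damping $a(t)=1/((t+e)\ln(t+e))$ is non increasing and not integrable. Let
$\Lambda=1+\max_j\lambda_j$. By Lemma \ref{le.F}(i),
$\|(H-\lambda_j)F_j\|\le\delta'+o(1)$. Since $\delta'$ is arbitrary, Lemma \ref{le.F}(iii)
gives
\begin{equation}\label{eq.low}
\mathbf 1_{(\Lambda,\infty)}(H(t_l))\,\psi(t_l)\to0 .
\end{equation}

We follow each low eigenvalue by Kato's adiabatic method \cite{Kat}. Let $s$ be large and
let $E(s)\le\Lambda$ be an eigenvalue of $H(s)$. Let $E(t)$ be the eigenvalue of $H(t)$ with
the same index. By the min-max principle it is non increasing and tends to $0$. By Lemma
\ref{le.gap} below it is simple, and its distance to the rest of the spectrum is at least
$\gamma(t)=e^{-Km(t)}$. Let $v(t)$ be a real normalized eigenfunction, smooth in $t$. Let
$\mathcal R$ be the inverse of $H-E$ on $v^\perp$, extended by $0$ on $v$.

Expanding $\|Hw\|^2$ and using that $G\ge0$ and that $G''$ is bounded, we find
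$\|P^2w\|\le2\|Hw\|+C\|w\|$. Since $\dot H=-aP^2$, first order perturbation theory and the
Cauchy formula for $\mathcal R$ on a circle of radius $\gamma/2$ give
$$\dot v=a\mathcal RP^2v,\qquad\|\mathcal R\|+\|P^2\mathcal R\|\le C\gamma^{-1},\qquad
\|\partial_t\mathcal R\|\le Ca\gamma^{-2}.$$
Hence $w=h\mathcal R\dot v=ha\mathcal R^2P^2v$ satisfies
$$\|w\|\le Ca\gamma^{-2},\qquad\|\dot w\|\le C(a^2+|\dot a|)\gamma^{-3}.$$
With $c_0=1/(6K)$, these bounds are $O(t^{-1/2})$ and $O(t^{-3/2})$. Put
$\theta(t)=\int_s^tmE$. Because $m(H-E)w=\dot v$, we have
$$(\partial_t+imH)\left[e^{-i\theta}(v+iw)\right]=ie^{-i\theta}\dot w .$$
Duhamel's formula yields
$$\|U(t,s)v(s)-e^{-i\theta(t)}v(t)\|\le Cs^{-1/2}\qquad(t\ge s),$$
with $C$ independent of the eigenvalue. Also $\int G|v(t)|^2\le E(t)\to0$, so that
$\|v(t)\|_{L^2(\R\setminus\cN)}\to0$.

The operator $H(s)$ has $O(m(s))$ eigenvalues in $[0,\Lambda]$. Expanding $\psi(s)$ in
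eigenfunctions, we obtain
$$\limsup_{t\to\infty}\|\psi(t)\|_{L^2(\R\setminus\cN)}
\le\|\mathbf 1_{(\Lambda,\infty)}(H(s))\psi(s)\|+C\sqrt{m(s)/s}.$$
Take $s=t_l$, let $l\to\infty$, and use \eqref{eq.low}.
\end{proof}

\begin{rmrk}[What remains open]
We do not determine the critical constant between $c_0$ and $c_1$. Nor do we know whether
Theorem \ref{th.1d} holds for $n\ge2$, where eigenvalues may cross.
\end{rmrk}

The proof used the following lower bound on spectral gaps. Estimates of this type are due to
Kirsch and Simon \cite{KS}; we include the short argument.

\begin{lmm}\label{le.gap}
Let $n=1$ and $\Lambda\in\R$. There is $K$, depending only on $G$ and $\Lambda$, such that
for large $m$ the eigenvalues $E_1,E_2\le\Lambda+1$ of any two orthonormal eigenfunctions
$v_1,v_2$ of $H$ satisfy $|E_1-E_2|\ge e^{-Km}$.
\end{lmm}
\begin{proof}
We may take $v_1,v_2$ real. By coercivity there is a fixed compact interval $I\ni0$ such
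that $\|v_i\|_{L^2(\R\setminus I)}\le1/10$. The vectors $\mathbf v_i=(v_i,hv_i')$ solve
linear systems whose coefficients are $O(m)$ on $I$, and their norms in $L^2(I)$ are bounded
above and below. Gronwall's lemma gives $e^{-Cm}\le|\mathbf v_i|\le e^{Cm}$ on $I$.

Let $\eta=|E_1-E_2|$. Since $\det(\mathbf v_1,\mathbf v_2)'=2m(E_1-E_2)v_1v_2$, we have
$|\det(\mathbf v_1,\mathbf v_2)|\le2m\eta$. Thus there is a real $\alpha$, with
$|\alpha|\le e^{Cm}$, such that $|\mathbf v_2(0)-\alpha\mathbf v_1(0)|\le\eta e^{Cm}$. By
Gronwall's lemma again, $\|v_2-\alpha v_1\|_{L^2(I)}\le\eta e^{Cm}$. On the other hand,
orthogonality gives
$$\|v_2-\alpha v_1\|_{L^2(I)}\ge\sqrt{1+\alpha^2}-\tfrac1{10}(1+|\alpha|)\ge\tfrac12 .
\qedhere$$
\end{proof}

\section*{Appendix A: An invariant graph}
We keep the notation of Lemma \ref{le.escape}. The construction is the Lyapunov--Perron
method for center-stable manifolds, carried out on a finite interval with constants that do
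not depend on its length.

\begin{lmmA}
For small $\rho$ and any $t_0<t_1$, there exist $\nu_j$, $\Phi_j$ and $c_{jl}$ with the
properties listed in Step 2 of the proof of Lemma \ref{le.escape}. For each $t$, the symbols
$\Phi_j$ and $c_{jl}$ are smooth with bounded derivatives of all orders.
\end{lmmA}
\begin{proof}
For $j\le d$, solve backward in time
$$\dot\nu_j=\sigma_j\nu_j^2+a\nu_j-1,\qquad\nu_j(t_1)=\sigma_j^{-1/2}.$$
Let $\underline\nu_j$ be the positive root of $\sigma_j\nu^2+a(0)\nu=1$. The interval
$[\underline\nu_j,\sigma_j^{-1/2}]$ is backward invariant, and we set
$\mu=\min_j\sigma_j\underline\nu_j$. We use the coordinates $w_j=x_j+\nu_jp_j$ for $j\le d$,
and $y=(x,p_{d+1},\dots,p_n)$. The characteristic system of $X$ becomes
$$\dot w=A(t)w+g(t,y),\qquad\dot y=B(t)y+J(t)w+f(y).$$
Here $A=\operatorname{diag}(\sigma_j\nu_j)\ge\mu$, the matrices $B$ and $J$ are bounded,
$g_j=-\nu_j\partial_jR$, and $f$ contains the terms $-\partial_jR$ for $j>d$. Thus
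$\|f\|_{C^k}+\|g\|_{C^k}\le C\rho$. The linear system $\dot y=By$ reads
$$\dot x_j=-x_j/\nu_j\quad(j\le d),\qquad
\dot x_j=p_j,\quad\dot p_j=-ap_j-s_jx_j\quad(j>d).$$
Let $\kappa=\mu/(2k)$ and use the Euclidean norm
$$|y|^2=\sum_{j\le d}x_j^2+\sum_{j>d}\left(p_j^2+(s_j+\kappa^2)x_j^2\right).$$
For the associated scalar product, $\langle By,y\rangle\le\frac\kappa2|y|^2$.

We look for a solution of
\begin{equation}\label{eq.graph}
\partial_t\Phi+D_y\Phi\,(By+J\Phi+f)=A\Phi+g,\qquad\Phi(t_1)=0 .
\end{equation}
Suppose that $\sup_t\|\Psi(t)\|_{C^k}\le\rho^{1/2}$, and let $Y(s;t,y)$ be the flow of
$By+J\Psi+f$. For small $\rho$, the Lipschitz constant of $J\Psi+f$ is at most $\kappa/2$.
Gronwall's lemma and induction on $i$ then give $|D_y^iY(s;t,y)|\le Ce^{i\kappa(s-t)}$ for
$1\le i\le k$ and $s\ge t$. Define
$$(\mathcal T\Psi)(t,y)=-\int_t^{t_1}e^{-\int_t^sA}\,g(s,Y(s;t,y))\,ds .$$
This function solves \eqref{eq.graph} with $J\Psi$ in place of $J\Phi$. As $k\kappa=\mu/2$,
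we have $\|\mathcal T\Psi(t)\|_{C^k}\le C\rho\le\rho^{1/2}$. The flows of two such functions
$\Psi,\Psi'$ differ by at most $Ce^{\kappa(s-t)}\sup|\Psi-\Psi'|$, whence
$$\sup|\mathcal T\Psi-\mathcal T\Psi'|\le C\rho\sup|\Psi-\Psi'| .$$
The iterates $\Phi^{l}=\mathcal T^l0$ therefore converge uniformly to a limit $\Phi$.

Let $i>k$ and suppose that the derivatives of order less than $i$ are bounded uniformly in
$l$. Differentiating the transport equation $i$ times gives
$$\|D^i_y\Phi^{l+1}(t)\|_\infty\le C_i+C_i\int_t^{t_1}
\left(\|D_y^i\Phi^{l+1}\|_\infty+\|D_y^i\Phi^{l}\|_\infty\right)ds,$$
where $C_i$ may depend on the interval but not on $l$. So the derivatives of order $i$ are
also bounded uniformly in $l$. Hence $\Phi$ is smooth in $y$ with bounded derivatives, it
solves \eqref{eq.graph}, and $\|\Phi(t)\|_{C^k}\le C\rho$. Finally, for $u=w-\Phi$,
equation \eqref{eq.graph} gives
$$Xu=Aw+g-\partial_t\Phi-D_y\Phi\,(By+Jw+f)=(A-D_y\Phi\,J)\,u .$$
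We take $c=-D_y\Phi\,J$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CEG} A. Cabot, H. Engler, S. Gadat, On the long time behavior of second order
differential equations with asymptotically small dissipation, Trans. Amer. Math. Soc. 361
(2009), 5983--6017; arXiv:0710.1107.
\bibitem{CHW} S. Chakrabarti et al., On speedups for convex optimization via quantum
dynamics, preprint (2025).
\bibitem{CP} Y. Colin de Verdi\`ere, B. Parisse, \'Equilibre instable en r\'egime
semi-classique I, Comm. Partial Differential Equations 19 (1994).
\bibitem{DG} J. Derezi\'nski, C. G\'erard, Scattering Theory of Classical and Quantum
$N$-Particle Systems, Springer, 1997.
\bibitem{Dya} S. Dyatlov, Spectral gaps for normally hyperbolic trapping, Ann. Inst.
Fourier 66 (2016).
\bibitem{FGS} A. B. Finnila, M. A. Gomez, C. Sebenik, C. Stenson, J. D. Doll, Quantum
annealing: a new method for minimizing multidimensional functions, Chem. Phys. Lett. 219
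(1994).
\bibitem{Fuj} D. Fujiwara, A construction of the fundamental solution for the
Schr\"odinger equation, J. Analyse Math. 35 (1979); Remarks on convergence of the Feynman
path integrals, Duke Math. J. 47 (1980).
\bibitem{Haj} B. Hajek, Cooling schedules for optimal annealing, Math. Oper. Res. 13 (1988).
\bibitem{HS} I. Herbst, E. Skibsted, Absence of quantum states corresponding to unstable
classical channels, Ann. Henri Poincar\'e 9 (2008).
\bibitem{Kat} T. Kato, On the adiabatic theorem of quantum mechanics, J. Phys. Soc. Japan 5
(1950).
\bibitem{KS} W. Kirsch, B. Simon, Universal lower bounds on eigenvalue splittings for one
dimensional Schr\"odinger operators, Comm. Math. Phys. 97 (1985).
\bibitem{LHLW} J. Leng, E. Hickman, J. Li, X. Wu, Quantum Hamiltonian Descent,
arXiv:2303.01471.
\bibitem{LZJ} J. Leng et al., Quantum Hamiltonian Descent for non-smooth optimization,
preprint (2025).
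\bibitem{SST} L. Stella, G. E. Santoro, E. Tosatti, Optimization by quantum annealing:
lessons from simple cases, Phys. Rev. B 72 (2005).
\bibitem{SBC} W. Su, S. Boyd, E. J. Cand\`es, A differential equation for modeling
Nesterov's accelerated gradient method: theory and insights, J. Mach. Learn. Res. 17 (2016).
\bibitem{WZ} J. Wunsch, M. Zworski, Resolvent estimates for normally hyperbolic trapped
sets, Ann. Henri Poincar\'e 12 (2011).
\bibitem{ZLL} C. Zhang, J. Leng, T. Li, Quantum algorithms for escaping from saddle points,
Quantum 5 (2021).
\bibitem{Zwo} M. Zworski, Semiclassical Analysis, Graduate Studies in Mathematics 138,
Amer. Math. Soc., 2012.
\end{thebibliography}
\end{document}
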